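# Topological synchronization of logistic maps: an exact zipper effect and its resonant exceptions

Claude

*Autonomous unpublished manuscript*

## Abstract

Two coupled chaotic systems are said to synchronize topologically when their spectra of generalized dimensions $D_q$ merge as the coupling grows. Simulations indicate that the spectra close like a zipper, with negative $q$ first. Here we give a rigorous account of this process for master–slave logistic maps, for almost every chaotic master and every slave parameter. Above an explicit coupling strength, the two spectra are exactly equal for all $q<1$. For couplings $k$ near 1, outside a set of stretched-exponentially small measure, they are exactly equal for all $q\le2$, and their distance over the whole $q$ axis is at most of order $1/|\ln(1-k)|$. The exceptional set cannot be removed. For any nonzero mismatch there are resonant couplings tending to 1 at which the slave's correlation dimension is at most $2/3+o(1)$, while the master's is 1. Complete topological synchronization therefore holds along a set of couplings of full density, but fails as an ordinary limit.

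## Introduction

Chaotic systems separate nearby trajectories exponentially fast, yet a sufficiently strong coupling can make two of them move together [1]. When the systems are mismatched, their trajectories do not coincide, and one may ask which features of the driving system the driven one acquires. The multifractal structure of the attractor [2] is a demanding test, because it depends on how the visits of a trajectory are distributed at arbitrarily small scales.

Lahav et al. [3] studied this question numerically for Rössler, logistic and Mackey–Glass systems. They found that the $D_q$ curve of the slave approaches that of the master, and they defined *complete topological synchronization* as the vanishing of the largest distance between the curves. They also found a *zipper effect*: the branch $q\le0$, which describes the sparse regions of the attractor, synchronizes before the branch $q>0$.

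The closest rigorous work concerns their logistic model. Caby, Gianfelice, Saussol and Vaienti [4] proved that the slave's empirical measures approach the master's measure weakly as $k\to1$, and pointed out that this does not imply convergence of $D_q$. They computed the spectrum of the master for a class of Benedicks–Carleson maps (see also [5]). They also observed that the zipper effect would follow if the slave had a density bounded away from zero, but did not prove that it has one. Gianfelice [6] identified the weak limits of the joint invariant measure and analysed a random analogue of the slave. None of these works determines the dimensions of the deterministic slave.

In this paper we prove the lower density bound proposed in [4], with an explicit coupling threshold. We then control the peaks of the slave's density, which gives uniform convergence of the spectra with a rate. Finally, we show that this convergence breaks down at resonant couplings arbitrarily close to 1. The proofs follow the folds created by the master's critical point and determine whether they remain quadratic when seen in the slave variable.

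For a probability measure $\nu$ on the line and $q\ne1$, we use the definition

$$
D_q(\nu)=\lim_{r\to0}\frac{\ln M_q(r)}{(q-1)\ln r},\qquad M_q(r)=\sup\sum_i\nu\big(B(z_i,r)\big)^q. \tag{1}
$$

The supremum runs over disjoint families of intervals $B(z_i,r)=(z_i-r,z_i+r)$ centred on the support of $\nu$. Every inequality for $D_q$ below holds for both the upper and the lower limit in Eq. (1), and every equality includes the existence of the limit.

## Results

We study the logistic system of Ref. [3],

$$
x_{n+1}=f(x_n),\qquad y_{n+1}=kf(x_n)+(1-k)g(y_n), \tag{2}
$$

on $[-1,1]^2$. Here $f(x)=c_1(1-2x^2)$ and $g(y)=c_2(1-2y^2)$, with $1/2<c_1<1$, $0<c_2\le1$ and $0<k\le1$. Put

$$
\varepsilon=1-k,\qquad \lambda=4c_2\varepsilon,\qquad \chi=\frac{\ln4}{\ln(1/\lambda)},
$$

with $\chi=0$ at $k=1$. We assume $\lambda<1$ throughout.

Let $\xi_n=f^n(0)$ be the critical orbit. We assume that the master satisfies the Collet–Eckmann condition, that is, $|(f^n)'(\xi_1)|$ grows exponentially. It then has an absolutely continuous invariant probability measure $\mu$, whose support we call $S$. Theorems 2 and 3 also use slow recurrence: for some $\kappa>0$ and $\gamma\ge0$,

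$$
|\xi_n|\ge\kappa n^{-\gamma}\qquad(n\ge1). \tag{3}
$$

Theorem 3 further requires the critical orbit to be dense in $S$. Avila and Moreira [7,8] proved that all three properties hold, with any $\gamma>1$, for Lebesgue almost every $c_1$ at which $f$ has no attracting cycle. These parameters have positive measure [9].

We shall see that for almost every $x_0$ and every $y_0$, the empirical distribution of $(y_n)$ converges to one measure $\nu_k$. The quantity introduced in Ref. [3] is

$$
\Delta D(k)=\sup_q|D_q(\nu_k)-D_q(\mu)|.
$$

**Theorem 1 (zipper effect).** *We have $D_q(\nu_k)=D_q(\mu)=1$ for every $q<1$ with $q(1-2\chi)\le2$. In particular, this holds for all $0\le q<1$ when $k>1-1/(4c_2)$, and for all $q<1$ when $k\ge1-1/(64c_2)$.*

**Theorem 2 (complete topological synchronization).** *Assume Eq. (3). There is a set $\mathcal G$ of couplings such that, for all small $\eta>0$,*

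$$
\big|[1-\eta,1]\setminus\mathcal G\big|\le\exp\big(-\eta^{-1/(5\gamma)}\big). \tag{4}
$$

*If $\gamma=0$, then $\mathcal G$ contains all $k$ close to 1. For $k\in\mathcal G$, the measure $\nu_k$ has a density in $L^p$ for every $p<2$, and*

$$
D_q(\nu_k)=D_q(\mu)=1\quad(q\le2),\qquad 0\le D_q(\nu_k)-D_q(\mu)\le\frac{q\chi}{q-1}\quad(q>2).
$$

*Consequently, for $k\in\mathcal G$,*

$$
\Delta D(k)\le\frac{\ln16}{|\ln(4c_2(1-k))|}.
$$

**Theorem 3 (resonant couplings).** *Assume Eq. (3), that the critical orbit is dense in $S$, and that $c_2\ne c_1$. There is a sequence of couplings $k\to1$ along which*

$$
D_q(\nu_k)\le\frac{q}{q-1}\Big(\frac13+\chi\Big)\qquad\text{for all }q>1.
$$

*In particular, $D_2(\nu_k)\le2/3+2\chi$ along this sequence. Hence*

$$
\liminf_{k\to1}\Delta D(k)=0,\qquad\limsup_{k\to1}\Delta D(k)\ge\frac13 .
$$

We write $|A|$ for Lebesgue measure and $\mathbb D(a,r)$ for a complex disk. The symbols $\lesssim$ and $\gtrsim$ denote inequalities up to a positive constant.

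### The slave as a function of the master's past

We use three known facts about Collet–Eckmann quadratic maps. They hold on the maximal bounded invariant interval of $f$, which contains $[-1,1]$ and all its real preimages.

- **(F1)** The set $S\subset[-c_1,c_1]$ is a union of intervals $S_j$, $j\in\mathbb Z/T\mathbb Z$, with disjoint interiors and $f(S_j)=S_{j+1}$. One of them contains 0 in its interior. Every subinterval of an $S_j$ is eventually mapped onto a whole interval of the cycle. Periodic points are repelling and dense in $S$. The measure $\mu$ is ergodic, and Lebesgue almost every orbit is equidistributed for it [10, Chapters III and V].
- **(F2)** $|f^{-n}(A)|\le C_0|A|^{1/2}$ for every Borel set $A$ and every $n\ge0$ ([11]; see also [10, Section V.4]).
- **(F3)** For some $\beta>0$, every interval on which $f^n$ is monotone has length at most $C_0e^{-\beta n}$ [12].

Let $x_0,x_{-1},\dots$ be a real backward orbit and $J\ni x_0$ an open interval. The *pullback* of $J$ at depth $i$ is the component of $f^{-i}(J)$ containing $x_{-i}$. If the pullbacks at depths $1,\dots,n$ avoid 0, they define a branch of $f^{-n}$ on $J$. All critical values of $f^n$ are real, so this branch extends univalently to the union of $J$ and the two open half-planes. If instead $i$ is the first depth at which the pullback contains 0, then $f^i$ is monotone between 0 and $x_{-i}$.

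As usual for contracting driven systems [13,14], we express the slave through the backward orbit. Start it at $y_{-n}=x_{-n}$, run Eq. (2) for $n$ steps, and call the result

$$
Y_n=P_n(x_{-n}).
$$

Here $P_n$ is a polynomial and $Y_0=x_0$. Two slaves driven by the same master for $n$ steps end within $2\lambda^n$ of each other. Thus $Y=\lim Y_n$ exists on backward orbits in $S$, and $|Y-Y_n|\le2\lambda^n$.

For the same reason, $|y_{i+n}-P_n(x_i)|\le2\lambda^n$ along any trajectory. By (F1), the empirical distributions of the slave converge to $\nu_k=\lim_n(P_n)_*\mu$. This is the law of $Y$ in the natural extension of $(f,\mu)$. Averaging over initial points $x_0=y_0=t\in S$ gives

$$
\nu_k=\lim_{N\to\infty}\frac1{N|S|}\sum_{n<N}(P_n)_*(\mathrm{Leb}|_S). \tag{5}
$$

We also need a complex estimate. Set $\delta=c_2/c_1-1\in(-1,1)$ and $\theta=12|\varepsilon|$, and allow complex $\varepsilon$ with $|\varepsilon|\le1/24$. A complex backward orbit with $|x_0|\le2$ stays in the disk $|x|\le2$. Along it, each slave step preserves the disk $|y|\le3$ and is $\theta$-Lipschitz there. One step from $y=x$ produces $(1+\varepsilon\delta)f(x)$. Therefore

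$$
|Y_i|\le3,\qquad|Y_i-Y_{i-1}|\le\theta^i\qquad(i\ge1). \tag{6}
$$

### The sparse regions and the zipper effect

Let $Z_j=[z_j^-,z_j^+]$ be the convex hull of the values of $Y$ on backward orbits with $x_{-i}\in S_{j-i}$ for all $i$. The measure $\nu_k$ is carried by the union of the $Z_j$.

Each $Z_j$ has positive length. Indeed, if $Z_j=\{z\}$, the trajectory starting from $(x,z)$ would have $y_T=z$ for every $x\in S_j$. But by induction $y_T$ is a polynomial in $x$ of degree $2^T$ with negative leading coefficient.

**Proposition 1.** *For each fixed $k$, the absolutely continuous part of $\nu_k$ has density $\gtrsim\operatorname{dist}(z,\partial Z_j)^{\chi-1/2}$ almost everywhere on $Z_j$.*

*Proof.* We first find many inverse branches of a definite size. For $t\in S$, write $x_{-i}=f^{N-i}(t)$ for $0\le i\le N$. Discard $t$ in any of the following cases:

- $|x_{-i}|\le C_0e^{-\beta i}$ for some $i\ge L$;
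- $|x_{-i}|\le C_0(6s)^{1/2}$ for some $1\le i<L$;
- $t$ is within $C_0e^{-\beta N}$ of an endpoint of some $S_j$.

By (F2), the discarded set has measure $\lesssim e^{-\beta L/2}+Ls^{1/4}+e^{-\beta N}$. Fix $L$ large and then $s$ small, so that this measure is below $\frac12\min_j|S_j|$ for all large $N$.

For the remaining $t$, no pullback of $B(x_0,3s)$ contains 0. The first depth at which one did could not be less than $L$, by (F2), nor at least $L$, by (F3). The pullback at depth $N$ lies in a single $S_j$, again by (F3).

Fix a grid of mesh $s$. By the pigeonhole principle, for every $j'$ and every large $N$ there are a grid interval $J\subset S_{j'}$ and distinct branches $\psi$ of $f^{-N}$ such that

$$
\psi(5J)\subset S_{j'-N},\qquad\sum_\psi|\psi(J)|\gtrsim1. \tag{7}
$$

Here $5J$ is the concentric open interval five times as long as $J$. By (F1), there is an $N_0$ such that $f^{N_0}$ maps every grid interval contained in some $S_{j'}$ onto an interval of the cycle.

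Next consider $G(x)=P_{N+n}(\psi(x))$ on $3J$. During the first $N$ steps, the master coordinates are bounded holomorphic functions of $x$ on the disk with diameter $5J$. Their first two derivatives on $3J$ are therefore bounded independently of $N$ and $\psi$. After $l$ further steps these derivatives are $O(4^l)$ and $O(16^l)$. The slave derivatives obey

$$
|y'_{l+1}|\le|x'_{l+1}|+\lambda|y_l'|,\qquad|y''_{l+1}|\le|x''_{l+1}|+\lambda|y_l''|+\lambda|y_l'|^2 .
$$

Since $\lambda<1$, we obtain $|G''|\lesssim16^n$ on $3J$.

Let $z$ be an interior point of $Z_j$ at distance $d$ from $\partial Z_j$. We may suppose $d=z_j^+-z$, the other case being symmetric. Choose the smallest $n>N_0$ with $2\lambda^{n-N_0}\le d/2$. Then $16^n\lesssim d^{-2\chi}$. Apply Eq. (7) with $j'=j-n$.

Since $f^{N_0}(J)$ is a whole interval of the cycle, the last $n-N_0$ steps can follow a backward orbit realizing $z_j^+$ or $z_j^-$. So $G(J)$ contains points within $d/2$ of both ends of $Z_j$. It therefore contains $K=[z-r,z+r]$ for every $r<d/2$.

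For large $N$ we also have $G\le z_j^++2\lambda^{N+n}\le z_j^++d$ on $3J$. Apply Taylor's formula to the nonnegative function $z_j^++d-G$, at a point $x\in J$ with $G(x)\in K$. For $0<\tau\le s$ it gives

$$
|G'(x)|\le\frac{3d}{\tau}+\frac\tau2\sup_{3J}|G''| .
$$

Taking $\tau=sd^{1/2+\chi}$ yields $|G'(x)|\lesssim d^{1/2-\chi}$. Hence $|J\cap G^{-1}(K)|\gtrsim rd^{\chi-1/2}$.

Koebe's distortion theorem gives $|\psi'|\gtrsim|\psi(J)|$ on $J$. Summing over the branches in Eq. (7), we get

$$
|S\cap P_{N+n}^{-1}(K)|\gtrsim rd^{\chi-1/2}
$$

for all large $N$. Since $K$ is closed, Eq. (5) passes this bound to $\nu_k(K)$. Lebesgue's differentiation theorem completes the proof. ∎

The case $k=1$ recovers the known fact that the density of $\mu$ is bounded below on $S$.

*Proof of Theorem 1.* Take a number of order $1/r$ of disjoint intervals of radius $r$ in the middle half of some $Z_j$. Each has mass $\gtrsim r$. This gives $M_q(r)\gtrsim r^{q-1}$ for $q\ge0$. For $q<0$ the same bound follows from Jensen's inequality, since the masses sum to at most 1.

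For $0\le q<1$, Hölder's inequality gives the matching bound $M_q(r)\lesssim r^{q-1}$.

For $q<0$, an interval of radius $r$ centred in $Z_j$ at distance $d$ from its ends has mass $\gtrsim r(d+r)^{\chi-1/2}$. Therefore

$$
M_q(r)\lesssim r^{q-1}\int_r^2u^{q(\chi-1/2)}\,du\lesssim r^{q-1}\ln(1/r)
$$

whenever $q(1-2\chi)\le2$. The same argument applies to $\mu=\nu_1$. Finally, $\chi\le1/2$ exactly when $\lambda\le1/16$. ∎

Proposition 1 also gives $\nu_k(B(z_j^+,r))\gtrsim r^{1/2+\chi}$. Together with $M_q(r)\gtrsim r^{q-1}$, this shows that for every $k$ with $\lambda<1$,

$$
D_q(\nu_k)\le\min\Big\{1,\ \frac q{q-1}\Big(\frac12+\chi\Big)\Big\}\qquad(q>1). \tag{8}
$$

### The dense regions and complete topological synchronization

From now on we assume Eq. (3). To bound the peaks of the density we compare trajectories with the critical orbit, in the spirit of the binding argument of Benedicks and Carleson [15].

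Put $\ell_m=\ell m^{-2\gamma}$, where $\ell\le\min\{1/4,1-c_1\}$ and $C_0\sqrt{2\ell}<\kappa$. By (F2) and Eq. (3), the pullbacks of $B(\xi_m,\ell_m)$ along $\xi_{m-1},\dots,\xi_1$ avoid 0. There is thus a univalent branch $h_m$ of $f^{-(m-1)}$ on $\mathbb D(\xi_m,\ell_m)$ with $h_m(\xi_m)=\xi_1$. Define

$$
H_m=P_{m-1}\circ h_m,\qquad R_m(\varepsilon)=H_m'(\xi_m).
$$

The number $R_m$ is the slope of the slave with respect to the master at the $m$-th image of the fold.

Choose $\omega_m=\pm1$ so that $h_m(\xi_m+\omega_mu)<\xi_1$ for small $u>0$. Define the fold coordinate $v$ by

$$
\pi_m(v)=\xi_m+\omega_mv^2,\qquad f(\varphi_m(v))=h_m(\pi_m(v)).
$$

The function $\varphi_m$ is a square-root transform of a univalent function. It is therefore odd and univalent on $\mathbb D(0,\sqrt{\ell_m})$, and it is real exactly for real $v$. On the real diameter it parametrizes the component of $f^{-m}(B(\xi_m,\ell_m))$ containing 0. Moreover $f^m\circ\varphi_m=\pi_m$ and $|\pi_m'|\le1$.

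Let $\sigma_i=\sigma e^{-2\sqrt i}$. Choose first $\sigma>0$ and then $\varepsilon_0\in(0,1/200]$ so small that, for all $m\ge1$ and $\varepsilon\le\varepsilon_0$,

$$
\frac{144\,\sigma_m}{\ell_m^2}\le\frac{e^{-\sqrt m}}2,\qquad2\sum_{i\ge m}\frac{\theta^i}{\sigma_i^2}\le\frac{e^{-\sqrt m}}2. \tag{9}
$$

In particular $\sigma_m\le\ell_m/4$. The set of good couplings is

$$
\mathcal G=\big\{1-\varepsilon:\ 0\le\varepsilon\le\varepsilon_0,\ \ |R_m(\varepsilon)|\ge e^{-\sqrt m}\text{ for all }m\ge1\big\}.
$$

**Proposition 2.** *There is a constant $C$ such that, for all $k\in\mathcal G$ and all Borel sets $A$ with $0<|A|<1$,*

$$
\nu_k(A)\le C|A|^{1/2}\exp\Big(C\sqrt{\ln(1/|A|)}\Big). \tag{10}
$$

*Proof.* Fix $n$. For $t\in S$, write $x_{-i}=f^{n-i}(t)$ for $0\le i\le n$. All constants below are independent of $t$, $n$ and $k$.

*Step 1: a local coordinate.* Call a depth $i\in\{1,\dots,n\}$ *active* if the pullback of $B(x_0,\sigma_i)$ at depth $i$ contains 0. Let $m$ be the largest active depth, or $m=0$ if there is none.

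If $m=0$, let $\varphi_0$ and $\pi_0$ be the identity and put $v_0=x_0$. If $m\ge1$, then $\xi_m\in B(x_0,\sigma_m)$, so $B(x_0,\sigma_m)\subset B(\xi_m,\ell_m)$. It follows that $x_{-m}=\varphi_m(v_0)$ for a real $v_0$ with $v_0^2<\sigma_m$.

Let $m<i\le n$. The map $\pi_m$ sends $B(v_0,\sigma_i)$ into $B(x_0,\sigma_i)$. For $m<l\le i$, the depth $l$ is inactive and $\sigma_i\le\sigma_l$. Hence the pullbacks of $\varphi_m(B(v_0,\sigma_i))$ avoid 0 at all these depths. We conclude that, for every $i$ with $\max\{m,1\}\le i\le n$, the point $x_{-i}$ continues to a univalent function of $v$ on $\mathbb D(v_0,\sigma_i)$. On that disk $Y_i-Y_{i-1}$ is holomorphic and, by Eq. (6), bounded by $\theta^i$.

*Step 2: nondegeneracy.* Primes on $Y_i$ denote derivatives in $v$. If $m=0$, Cauchy's estimate and Eq. (9) give

$$
|Y_n'(v_0)-1|\le\sum_{i\ge1}\theta^i/\sigma_i\le1/2 .
$$

If $m\ge1$, then $Y_{m-1}=H_m\circ\pi_m$, so

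$$
Y_{m-1}''(v_0)=2\omega_mH_m'(x_0)+4v_0^2H_m''(x_0).
$$

Since $|H_m|\le3$, we have $|H_m''|\le24/\ell_m^2$ on $\mathbb D(\xi_m,\ell_m/2)$. The last expression thus differs from $2\omega_mR_m$ by at most $144\sigma_m/\ell_m^2$. The terms $Y_i-Y_{i-1}$ with $i\ge m$ add at most $2\sum_{i\ge m}\theta^i/\sigma_i^2$ to the second derivative. By Eq. (9) and the definition of $\mathcal G$,

$$
|Y_n''(v_0)|\ge e^{-\sqrt m}. \tag{11}
$$

*Step 3: removing deep returns.* For an integer $L\ge1$, let $E_L$ be the set of $t\in S$ for which $|x_{-i}|\le C_0e^{-\beta i/2}$ for some $L\le i\le n$. By (F2), $|E_L|\lesssim e^{-\beta L/4}$.

Let $t\notin E_L$. If $m\ge1$, then $f^m$ is monotone between 0 and $x_{-m}$, so (F3) forces $m<L$.

Put $s=\sigma_{2L}$. By Step 1, the pullbacks of $\varphi_m(B(v_0,s))$ avoid 0 at the depths $m<i\le\min\{2L,n\}$. Suppose that one of them first contained 0 at a depth $i>2L$. Then $f^{i-m}$ would be monotone between 0 and $x_{-i}$, giving

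$$
|x_{-i}|\le C_0e^{-\beta(i-m)}\le C_0e^{-\beta i/2}.
$$

This contradicts $t\notin E_L$. So $t=x_{-n}$ continues to a univalent function of $v$ on $\mathbb D(v_0,s)$, and $|Y_n|\le3$ there.

*Step 4: the measure estimate.* The second and third derivatives of $Y_n$ are $O(s^{-3})$ on $\mathbb D(v_0,s/2)$. By Step 2, there is an interval $V\subset B(v_0,s/2)$ centred at $v_0$, with $|V|\gtrsim s^3e^{-\sqrt L}$, on which either $|Y_n'|\ge1/4$ or $|Y_n''|\ge M:=e^{-\sqrt L}/2$.

In the first case $|V\cap Y_n^{-1}(A)|\le4|A|$. In the second case, $|Y_n'|\le\tau$ only on a set of length at most $2\tau/M$. The rest of $V$ consists of at most two intervals of monotonicity, which contribute at most $2|A|/\tau$. Choosing $\tau=\sqrt{M|A|}$ gives $|V\cap Y_n^{-1}(A)|\le4\sqrt{|A|/M}$.

In both cases, the fraction of $V$ sent into $A$ is $\lesssim e^{C\sqrt L}|A|^{1/2}$. By Koebe's theorem, the same bound holds for the fraction of the corresponding $t$-interval that $P_n$ sends into $A$.

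These open $t$-intervals lie in $[-2,2]$ and cover $S\setminus E_L$. Every compact subset of $S\setminus E_L$ has a subcover by them of multiplicity at most two. Hence

$$
|S\cap P_n^{-1}(A)|\lesssim e^{C\sqrt L}|A|^{1/2}+e^{-\beta L/4}.
$$

Take $L=\lceil(2/\beta)\ln(1/|A|)\rceil$. Equation (5) gives Eq. (10) for open $A$, and outer regularity extends it to Borel sets. ∎

*Proof of Theorem 2.* We first estimate the size of $\mathcal G$. By Eq. (6), $|H_m(x)-x|\le2\theta$ on $\mathbb D(\xi_m,\ell_m)$. Cauchy's estimate gives

$$
|R_m(\varepsilon)-1|\le24|\varepsilon|/\ell_m\qquad\text{for complex }|\varepsilon|\le1/24. \tag{12}
$$

Thus the $m$-th condition in the definition of $\mathcal G$ holds whenever $\varepsilon\le\ell_m/48$. This settles the case $\gamma=0$. For $\gamma>0$, it shows that only indices $m\gtrsim\eta^{-1/(2\gamma)}$ can exclude couplings from $[1-\eta,1]$.

For these indices we use Cartan's minimum modulus theorem [16, Chapter I, Theorem 11] in the following form. If $R$ is holomorphic on $|\varepsilon|\le1/24$, with $R(0)=1$ and $|R|\le M$ for some $M\ge e$, then for $0<u<1$,

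$$
\big|\{\varepsilon\in[0,1/200]:|R(\varepsilon)|<u\}\big|\lesssim u^{1/\ln M}.
$$

The polynomial $R_m$ satisfies these hypotheses with $M=1+1/\ell_m$, by Eq. (12). The $m$-th condition therefore excludes a set of measure

$$
\lesssim\exp\Big(-\frac{\sqrt m}{\ln(1+m^{2\gamma}/\ell)}\Big).
$$

Summing over $m\gtrsim\eta^{-1/(2\gamma)}$ proves Eq. (4).

Now let $k\in\mathcal G$. By Eq. (10), $\nu_k$ is absolutely continuous, and $\nu_k(A)\lesssim|A|^{1/p}$ for every $p>2$. Applying this to the sets where the density exceeds a given level shows that the density lies in $L^p$ for every $p<2$.

Hölder's inequality then gives $M_p(r)\lesssim r^{p-1}$ for $1<p<2$, so $D_p(\nu_k)\ge1$. For $q\ge2$ we have $M_q(r)\le M_p(r)^{q/p}$. Letting $p\uparrow2$, we obtain

$$
D_q(\nu_k)\ge\min\Big\{1,\ \frac q{2(q-1)}\Big\}\qquad(q>1). \tag{13}
$$

The coupling $k=1$ belongs to $\mathcal G$ and has $\chi=0$. Equations (8) and (13) therefore show that the right side of Eq. (13) equals $D_q(\mu)$, in agreement with [4,5]. For general $k\in\mathcal G$, the same two equations give the assertions for $q>1$. Theorem 1 covers $q<1$, because $\varepsilon_0<1/64$. ∎

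Proposition 2 also settles, for couplings in $\mathcal G$, a question left open in [6]: the convergence of the slave's empirical Lyapunov exponent.

**Corollary.** *For $k\in\mathcal G$, almost every $x_0$ and every $y_0$,*

$$
\frac1n\sum_{i<n}\ln|g'(y_i)|\longrightarrow\int\ln|g'|\,d\nu_k .
$$

*The limit tends to $\int\ln|g'|\,d\mu$ as $k\to1$ within $\mathcal G$.*

*Proof.* By Eq. (10), $\ln|g'|$ is uniformly integrable for the measures $\nu_k$, $k\in\mathcal G$. Birkhoff's theorem therefore applies to $\ln|g'(Y)|$ in the natural extension. By Eq. (10) and the Borel–Cantelli lemma, almost surely the value of $|Y|$ at time $i$ exceeds $i^{-5}$ for all large $i$. Replacing it by $|y_i|$, which differs by at most $2\lambda^i$, does not change the average.

This proves the first claim for $\mu$-almost every $x_0$. It extends to Lebesgue almost every $x_0$, since almost every orbit enters $S$, where $\mu$ is equivalent to Lebesgue measure. The second claim follows from uniform integrability and $|Y-x_0|\le2\varepsilon$. ∎

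### Resonant couplings

The mismatch displaces the slave's turning point from the master's by an amount of order $\varepsilon^3$. When the critical orbit returns to this displaced point, two folds interact and can produce a cubic tangency.

*Proof of Theorem 3.* By assumption $\delta\ne0$.

*Step 1: choosing a return.* Let $\rho_i=\rho2^{-i}$, with $\rho$ so small that $4\rho_i\le|\xi_i|$ and $\rho_i\le\ell_i$ for all $i$. For small $\tau>0$, let $K_\tau$ be the closed interval with endpoints 0 and $\tau\operatorname{sgn}\delta$. Let $m$ be the first index with

$$
\operatorname{dist}(\xi_m,K_\tau)\le2\rho_m .
$$

It exists because the critical orbit is dense in $S$. Since $2\rho_m\le|\xi_m|/2$, the point $\xi_m$ has the sign of $\delta$ and $|\xi_m|\le2\tau$. In particular $m\to\infty$ as $\tau\to0$.

By minimality, $|\xi_i-\xi_m|>2\rho_i-2\rho_m\ge\rho_i$ for $i<m$. So $\mathbb D(\xi_m,\rho_i)$ contains none of the critical values $\xi_1,\dots,\xi_i$ of $f^i$. Each term of

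$$
H_m(x)=x+\sum_{i=1}^{m-1}(Y_i-Y_{i-1})
$$

therefore extends holomorphically to the corresponding disk $\mathbb D(\xi_m,\rho_i)$, where it is bounded by $\theta^i$. Cauchy's estimates give, uniformly in $m$ and for small $\varepsilon$,

$$
H_m'=1+O(\varepsilon),\qquad H_m''=O(\varepsilon)\qquad\text{on }|x-\xi_m|\le\rho_m. \tag{14}
$$

*Step 2: a change of sign.* Using $2x_{-1}^2=1-x_0/c_1$, we compute

$$
Y_2=kx_0+\varepsilon c_2\Big[1-(1+\varepsilon\delta)^2\Big(1-\frac{x_0}{c_1}\Big)\Big].
$$

By Eq. (6), it follows that

$$
H_m(\xi_m)=\xi_m(1+O(\varepsilon))-2c_2\delta\varepsilon^2+O(\varepsilon^3).
$$

Let $\Phi=kf+\varepsilon\,g\circ H_m$, which describes the slave one step later. Then $\Phi'=-4(kc_1x+\varepsilon c_2H_mH_m')$. Equation (14) gives $-5\le\Phi''\le-1$ on $B(\xi_m,\rho_m)$ for small $\varepsilon$, and

$$
\Phi'(\xi_m)=-4c_1\xi_m(1+O(\varepsilon))+8c_2^2\delta\varepsilon^3(1+O(\varepsilon)).
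$$

Define $\varepsilon_*$ by $2c_2^2|\delta|\varepsilon_*^3=3|\xi_m|$, so that $\varepsilon_*\to0$ as $\tau\to0$. For small $\tau$, the function

$$
a(\varepsilon)=\omega_m\Phi'(\xi_m)
$$

has opposite signs at 0 and $\varepsilon_*$, and modulus at least $|\xi_m|$ at both points.

Put $w=\rho_m/4$. By continuity, there is a compact interval $\Lambda\subset(0,\varepsilon_*)$ on which $|a|\le w/2$, with $a=w/2$ at one end and $a=-w/2$ at the other.

*Step 3: a cubic tangency.* There is a backward orbit of 0 in $S$ whose inverse branches are all univalent on one disk $U$ about 0, and map $U\cap\mathbb R$ into $S$. To see this, take a periodic point in the interior of $S$, and a small interval around it that is mapped into itself by the inverse branch along the cycle. By (F1) this interval contains a preimage of 0. The inverse branch to that preimage is regular because 0 is not periodic. From there on, follow the cycle backwards.

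Schwarz's lemma gives $|\varphi_m(v)|\le2|v|/\sqrt{\ell_m}$. So $\varphi_m$ maps $\mathbb D(0,\sqrt{\rho_m})$ into $U$ for large $m$. Continue $x_{-m}=\varphi_m(v)$ backwards along the chosen branches, and let

$$
\Psi(v,\varepsilon)=kf(\pi_m(v))+\varepsilon g(Y)
$$

be the slave value at time 1. By Eq. (6),

$$
\Psi=\Phi\circ\pi_m+\mathcal E,\qquad|\mathcal E|\le\theta^m,
$$

where $\mathcal E$ is holomorphic in $v$ and continuous in $\varepsilon$. As $\tau\to0$, we have $\theta^m=o(w^2)$ uniformly for $\varepsilon\in\Lambda$. Hence, for real $|v|\le\sqrt w$,

$$
\Psi_v=2v\,b(v)+o(w^{3/2}),\qquad\Psi_{vv}=2b(v)+4v^2\Phi''+o(w),
$$

where $b(v)=\omega_m\Phi'(\pi_m(v))$ satisfies $a-5v^2\le b(v)\le a-v^2$.

For small $\tau$ we can now count the zeros of $\Psi_v$ in $(-\sqrt w,\sqrt w)$.

- For every $\varepsilon\in\Lambda$, we have $b(\pm\sqrt w)\le-w/2$. So $\Psi_v$ is positive at $-\sqrt w$ and negative at $\sqrt w$.
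- When $a=-w/2$, we have $\Psi_{vv}<0$ throughout, so there is exactly one zero.
- When $a=w/2$, we have $b(\pm\sqrt{w/20})\ge w/4$. So $\Psi_v$ changes sign at least three times.

If all the zeros were simple for every $\varepsilon\in\Lambda$, their number would be constant. There are therefore $\varepsilon\in\Lambda$ and a real $v_*$ at which $\Psi_v=\Psi_{vv}=0$.

*Step 4: the mass near the tangency.* Fix this $\varepsilon$ and put $z=\Psi(v_*,\varepsilon)$. For small $r$, we have $|\Psi-z|\le r/4$ on a $v$-interval of length $\gtrsim r^{1/3}$.

Choose the smallest $n$ with $2\lambda^n\le r/4$, so that $4^{-n}\gtrsim r^\chi$. The map $\varphi_m$ is univalent and $f$ is 4-Lipschitz on $[-1,1]$. As $v$ ranges over the interval above, the master's position $n$ steps before time 1 therefore fills an interval $Q\subset S$ with

$$
|Q|\gtrsim4^{-n}r^{1/3}\gtrsim r^{1/3+\chi}.
$$

For $t\in Q$ we have $|P_n(t)-z|\le r/2$. Consequently *every* backward orbit with $x_{-n}\in Q$ has $|Y-z|<r$. Since the density of $\mu$ is bounded below on $S$,

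$$
\nu_k(B(z,r))\ge\mu(Q)\gtrsim r^{1/3+\chi}.
$$

This gives $M_q(r)\gtrsim r^{q(1/3+\chi)}$ for $q>1$, which is the stated bound. Letting $\tau\to0$ produces couplings tending to 1. The assertions about $\Delta D$ follow from Theorem 2 and $D_2(\mu)=1$. ∎

## Discussion

For the logistic model, the sparse and dense parts of the spectrum synchronize in different ways. The equality $D_q(\nu_k)=D_q(\mu)$ for $q<1$ is exact at finite coupling and has no exceptional values of $k$. The range guaranteed by Theorem 1 first reaches $q=0$ and then spreads to $-\infty$. This is consistent with the report in Ref. [3] that $D_0$ is the first dimension to synchronize. For the slave parameter $c_2=0.8373351$ used there, the two thresholds are met by $k\ge0.702$ and $k\ge0.982$.

The dense part depends on the shape of the folds. For most strong couplings the folds remain quadratic, the exact agreement extends to $q=2$, and the remaining gap tends to zero uniformly in $q$. At resonant couplings a fold becomes cubic, and the slave develops a sharper peak than any the master has. The synchronization error is at most $2(1-k)$ in both cases. An arbitrarily small error is thus compatible with a gap of nearly $1/3$ in the correlation dimension.

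These results have limits. They concern the logistic system, and do not cover the Rössler or Mackey–Glass examples. Their hypotheses hold for almost every chaotic master, but we have not verified them for the particular value $c_1=0.89$ of Ref. [3]. The thresholds in Theorem 1 are sufficient conditions, and lie well above the couplings at which the zipper was seen numerically. We have not determined whether the logarithmic rate in Theorem 2 is optimal, or whether the exceptional couplings can be confined to a set of measure zero.
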